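\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Multiplicity without smallness or oddness]{Infinitely many critical orbits for periodic Schr\"odinger equations with sign-changing nonlinear part, without smallness or oddness}
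\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the periodic Schr\"odinger equation
$$-\Delta u+V(x)u=f(x,u)-\lambda g(x,u),$$
with $0$ in a spectral gap, has infinitely many geometrically distinct solutions for almost every $\lambda$. The nonlinearity is subcritical, behaves like a power at infinity and may change sign. It need not be odd or monotone, and $\lambda$ need not be small. The proof rests on an abstract theorem that produces homologically nontrivial critical points from a local linking. We also obtain time-harmonic electromagnetic waves in photonic crystals with competing nonlinearities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of critical points of functionals
$$\cJ(u)=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\cI(u),\qquad u=u^++u^-\in X^+\oplus X^-,$$
where both $X^\pm$ may be infinite-dimensional and $\cI$ has no sign. The model is the energy of
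\begin{equation}\label{model}
-\Delta u+V(x)u=|u|^{p-2}u-\lambda|u|^{q-2}u,\qquad u\in H^1(\R^N),
\end{equation}
where $2<q<p<2^*$, $V$ is $\Z^N$-periodic and $0$ lies in a spectral gap of $-\Delta+V$. Here $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=\infty$ for $N\le2$. Solutions come in $\Z^N$-orbits, and two solutions are \emph{geometrically distinct} if their orbits differ.

For $\cI\geq0$ and odd nonlinearities, infinitely many orbits were found by Kryszewski and Szulkin \cite{KS} and by Szulkin and Weth \cite{SW}. Without oddness one glues distant translates of a known solution. This idea is due to S\'er\'e \cite{Se} and to Coti Zelati and Rabinowitz \cite{CZR}. It was developed by means of local degrees and critical groups in \cite{Ack,ASZ,KS2}.

Pankov \cite{P} singled out sign-changing nonlinearities as an open problem. Linking theorems that allow them were proved in \cite{CW,BB}. Multiplicity for odd nonlinearities was obtained by Gu and Zhou \cite{GZ} and, in an abstract setting, by Bernini, Bieganowski and Strzelecki \cite{BBS}. For \eqref{model}, the results of \cite{BB,BBS} require $\lambda$ to be small. Recently Bieganowski \cite{B} found one solution for every large $\lambda$ and asked what happens between the two regimes.

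There are two obstacles. Once $\cJ$ is positive at a point of $X^-$, it is unbounded above on $X^-$, as one sees by adding distant translates, so the linking geometry is lost. Moreover, no bound for Palais--Smale sequences is available.

We prove that \emph{equation \eqref{model} has infinitely many geometrically distinct solutions for almost every $\lambda>0$.} This is a special case of Theorem \ref{main}, which assumes neither oddness nor monotonicity. The theorem also covers nonlinear coefficients that change sign in space. It also allows one to fix any $\lambda$ in \eqref{model} and take almost every frequency in the gap. In contrast with \cite{BBS}, we need the nonlinearity to be $C^1$ and asymptotic to a power. The exceptional null set cannot be removed from Theorem \ref{main} (Remark \ref{sharp}). We do not know whether it is empty for \eqref{model}.

We work on large tori, as in \cite{P}, and attach to the trivial solution a positive and a negative min-max value. They are the two possible partners of $0$ in Barannikov's pairing of critical values \cite{Bar}. We do not determine which of them is relevant. We show only that one of them is bounded independently of the torus, by an argument modelled on the displacement estimate for the boundary depth in Floer theory \cite{U}. The monotonicity trick \cite{St,J} then localizes the critical points. To obtain multiplicity, we prove a version of this trick that detects critical groups. If there were only finitely many orbits, gluing would force all their critical groups to vanish, and a small perturbation of the functional on a large torus would contradict that version.

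Section \ref{S2} introduces the min-max values and recalls facts about critical groups. The abstract results are proved in Section \ref{S3}. Section \ref{S4} contains the main theorem and its proof, and Section \ref{S5} treats Maxwell's equations.

\section{Functional setting}\label{S2}

Let $X=Y^-\oplus Y^+$ be a real Hilbert space. The subspaces are closed but not necessarily orthogonal, $m:=\dim Y^-<\infty$ and $Y^+\neq\{0\}$. Fix $r>0$, and let $D^\pm$ and $S^\pm$ be the closed ball and the sphere of radius $r$ in $Y^\pm$.

\subsection{Local linking and two min-max values}

\begin{Def}[cf. \cite{LW}]
A continuous $\Phi:X\to\R$ has a \emph{local linking} if $\Phi\le0$ on $D^-$, $\Phi\geq0$ on $D^+$, and $\sup_{S^-}\Phi<0<\inf_{S^+}\Phi$.
\end{Def}

We use singular chains and homology with coefficients in $\Z_2$. For a chain $z$ with support $|z|$ we put $\Phi[z]:=\max_{|z|}\Phi$, which is $-\infty$ for the zero chain. After fixing a triangulation, we regard $D^-$ as an $m$-chain with boundary $S^-$. If $\Phi$ has a local linking, we define
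\begin{align*}
c^+(\Phi)&:=\inf\{\Phi[\tau]\ :\ \tau\text{ is an $(m+1)$-chain},\ \Phi[D^-+\partial\tau]<0\},\\
c^-(\Phi)&:=\inf\{\Phi[S^-+\partial\gamma]\ :\ \gamma\text{ is an $m$-chain},\ \Phi[\gamma]<0\}.
\end{align*}
The chains $\tau$, respectively $S^-+\partial\gamma$, appearing here are called \emph{competitors}.

\begin{Lem}\label{signs}
If $\Phi\le\Psi$ have a local linking, then every competitor for $c^\pm(\Psi)$ is a competitor for $c^\pm(\Phi)$, and $c^\pm(\Phi)\le c^\pm(\Psi)$. Moreover,
$$-\infty\le c^-(\Phi)<0<c^+(\Phi)\le\infty.$$
\end{Lem}

\begin{proof}
The first part is immediate, and $\gamma=0$ gives $c^-(\Phi)<0$. Let $Z=Y^-\times\R$, let $\ell=\{0\}\times(-\infty,0]$, and define $\pi:X\to Z$ by $\pi(y^-+y^+)=(y^-,\|y^+\|-r)$. Then $\pi^{-1}(0)=S^+$ and $\pi^{-1}(\ell)=D^+$. By excision, the disc $\pi(D^-)$ generates $H_m(Z\setminus\{0\},Z\setminus\ell)\cong\Z_2$. If $\tau$ is a competitor for $c^+(\Phi)$, then $D^-+\partial\tau$ misses $D^+$. Hence $\tau$ meets $S^+$, and $c^+(\Phi)\geq\inf_{S^+}\Phi>0$.
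\end{proof}

\subsection{Critical groups}

Let $\Phi$ be of class $C^2$, and suppose that its bounded Palais--Smale sequences have convergent subsequences. The critical groups of an isolated critical point $u$ at level $c$ are
$$C_*(\Phi,u):=H_*(\{\Phi\le c\},\{\Phi\le c\}\setminus\{u\}).$$
They depend only on the germ of $\Phi$ at $u$. We call a critical point \emph{inessential} if it is isolated and $C_*(\Phi,u)=0$, and \emph{essential} otherwise. We use the following classical facts about isolated critical points. See \cite[Section I.5]{Ch} for (C1)--(C3). Property (C4) follows from the continuation of the Conley index \cite{Co}.

\begin{itemize}
\item[(C1)] (Gromoll--Meyer neighborhoods.) There are arbitrarily small closed neighborhoods $W$ of $u$ with $H_*(W,W\cap\{\Phi<c\})\cong C_*(\Phi,u)$.
\item[(C2)] (Product formula.) If $\vp(\xi_1,\xi_2)=\vp_1(\xi_1)+\vp_2(\xi_2)$ in finite dimensions, then $C_*(\vp,0)\cong C_*(\vp_1,0)\otimes C_*(\vp_2,0)$.
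\item[(C3)] (Shifting theorem.) Let $\Phi''(u)$ be Fredholm, with finite Morse index $j$ and kernel $Z_0$, and let $Z$ be a closed complement of $Z_0$. For small $z\in Z_0$, let $\widehat\Phi(z)$ be the value of $\Phi$ at the unique critical point near $u$ of its restriction to $u+z+Z$. Then $C_i(\Phi,u)\cong C_{i-j}(\widehat\Phi,0)$. (An equivalent scalar product reduces this to the usual case $Z=Z_0^\perp$.)
\item[(C4)] (Persistence.) If $X$ is finite-dimensional, $C_*(\Phi,u)\ne0$ and $\rho>0$ is small, then every $C^2$ function sufficiently $C^1$-close to $\Phi$ on $\overline B(u,\rho)$ has a critical point in that ball.
\end{itemize}

\section{Abstract critical point theory}\label{S3}

Let $h,M>0$ and $\Phi_s:=\Phi+s\Gamma$ for $s\in[0,h]$. We assume the following.
\begin{itemize}
\item[(A1)] $\Phi,\Gamma\in C^2(X)$, $\Gamma\geq0$, and every $\Phi_s$ has a local linking.
\item[(A2)] For every $s\in[0,h]$ and $C>0$ the set $\{\Phi_s\le C,\ \Gamma\le C\}$ is bounded, and bounded Palais--Smale sequences of $\Phi_s$ have convergent subsequences.
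\item[(A3)] For one of the two signs, $c(s):=c^\pm(\Phi_s)$ is finite on $[0,h]$ and $c(h)-c(0)<Mh$.
\end{itemize}

\begin{Th}\label{abstract}
If (A1)--(A3) hold, then for some $s\in(0,h)$ the functional $\Phi_s$ has an essential critical point $u$ with $\Phi_s(u)=c(s)\neq0$ and $\Gamma(u)\le M$.
\end{Th}

Before the proof, we give a criterion for one of the two values to be finite.

\begin{Lem}\label{either}
Let $\Phi\le\Psi$ have a local linking. Suppose that for some $e\in X$ and $\beta>0$,
$$\Phi(u+te)\le\Psi(u)+(1-t)\beta\qquad\text{for all }u\in X,\ t\geq0.$$
Then $c^-(\Psi)\geq-\beta$ or $c^+(\Phi)\le\beta$.
\end{Lem}

\begin{proof}
Suppose that $c^-(\Psi)<-\beta$. Then there is a chain $\gamma$ with $\Psi[\gamma]<0$ such that $z:=D^-+\gamma$ satisfies $\Psi[\partial z]<-\beta$. Note that $\Psi[z]\le0$. Let $\tau$ be the prism swept out by $z$ under the homotopy $u\mapsto u+te$, $t\in[0,2]$. Then $\Phi[\tau]\le\beta$. The chain $D^-+\partial\tau$ is the sum of $\gamma$, the translate of $z$ by $2e$, and the prism swept out by $\partial z$. On each of these, $\Phi$ is negative. Hence $c^+(\Phi)\le\beta$.
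\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
The function $c(\cdot)$ is nondecreasing, so $c'(s)<M$ at some $s\in(0,h)$. Write $c=c(s)$, $\Psi=\Phi_s$ and $O=\{\Psi<c\}$. Suppose that every point of
$$\cK:=\{u:\ \Psi'(u)=0,\ \Psi(u)=c,\ \Gamma(u)\le M\}$$
is inessential. By (A2) this set is compact, hence finite (possibly empty). By (C1), it has a closed neighborhood $W$ such that $H_*(W,W\cap O)=0$ and $|\Psi-c|<|c|$ on $W$. Choose $\rho>0$ so that the open $2\rho$-neighborhood $U$ of $\cK$ lies in $W$.

\textbf{Step I. A deformation.} The set
$$\Sigma:=\{u:\ \Psi(u)\le c+1,\ \Gamma(u)\le M,\ \dist(u,\cK)\geq\rho\}$$
is closed and bounded, and contains no critical point at level $c$. By (A2), there are $\delta\in(0,\rho)$ and $0<\eps<\min\{1,|c|/2\}$ such that $\|\Psi'(u)\|\geq8\eps/\delta$ whenever $\dist(u,\Sigma)\le2\delta$ and $|\Psi(u)-c|\le2\eps$. The deformation lemma \cite[Lemma 2.3]{W} gives a homotopy $(\eta_t)_{t\in[0,1]}$ starting at the identity. It does not increase $\Psi$, moves points by at most $\delta$, fixes the points with $|\Psi-c|>2\eps$, and satisfies $\eta_1(\Sigma\cap\{\Psi\le c+\eps\})\subset O$.

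\textbf{Step II. A competitor in $O\cup U$.} Take $t>0$ so small that $Mt<\eps$ and $c(s+t)<c+Mt$. Let $z$ be a competitor for $c^\pm(\Phi_{s+t})$ with $\Phi_{s+t}[z]<c+Mt$. It is also a competitor for $c^\pm(\Psi)$, and
$$\Psi<c+t(M-\Gamma)\quad\text{on }|z|.$$
Thus a point of $|z|\setminus O$ satisfies $\Gamma<M$ and $\Psi<c+\eps$, so it lies in $\Sigma$ or within distance $\rho$ of $\cK$. Hence $z':=\eta_1(z)$ is supported in $O\cup U$.

For the sign $+$, we have $\Psi\le0$ on $|\partial z|$, so $\partial z'=\partial z$. For the sign $-$, the cycles $z$ and $z'$ are homologous in $\{\Psi<0\}$. In both cases $z'$ is a competitor and $|\partial z'|\subset O$.

\textbf{Step III. Removing $U$.} By excision, the class of $z'$ in $H_*(O\cup U,O)$ comes from $H_*(U,U\cap O)$. Since $H_*(W,W\cap O)=0$, it vanishes in $H_*(O\cup W,O)$. So $z'=z''+\partial y$, where $|z''|\subset O$ and $|y|\subset O\cup W$. For the sign $+$, we have $\partial z''=\partial z'$. For the sign $-$, we have $O\cup W\subset\{\Psi<0\}$. In both cases $z''$ is a competitor with $\Psi[z'']<c$, a contradiction.
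\end{proof}

\section{Applications: Nonlinear Schr\"odinger equations}\label{S4}

Let $N\geq1$ and consider
\begin{equation}\label{eq}
-\Delta u+V(x)u=f(x,u)-\lambda g(x,u),\qquad u\in H^1(\R^N).
\end{equation}
Let $F$ and $G$ be the primitives of $f$ and $g$ that vanish at $u=0$. We write $|\cdot|_p$ for the $L^p$-norm, and $\lesssim$ for an inequality up to a constant factor. Our assumptions are as follows.
\begin{itemize}
\item[(V)] $V\in L^\infty(\R^N)$ is $\Z^N$-periodic.
\item[(F1)] $f,g$ are measurable and $\Z^N$-periodic in $x$, and $C^1$ in $u$. The derivatives $f_u,g_u$ are continuous in $u$ uniformly with respect to $x$. Moreover, $f(x,0)=g(x,0)=f_u(x,0)=0$, and $|f_u|+|g_u|\lesssim1+|u|^{p-2}$ for some $2<p<2^*$.
\item[(F2)] There are continuous functions $a,b$ such that, uniformly in $x$,
$$\frac{f(x,u)}{|u|^{p-2}u}\to a(x),\qquad\frac{g(x,u)}{|u|^{p-2}u}\to b(x)\qquad\text{as }|u|\to\infty.$$
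\item[(G1)] $G(x,u)>0$ for $u\ne0$, and $|g(x,u)u|\lesssim G(x,u)$.
\item[(G2)] There are $C,\theta\geq0$ with $|u|^p\le CG(x,u)+\theta\big(f(x,u)u-2F(x,u)\big)$ for all $x,u$.
\end{itemize}
Put $\cA_\lambda:=-\Delta+V+\lambda g_u(\cdot,0)$, acting in $L^2(\R^N)$, and define the open set
$$\Lambda:=\{\lambda\in\R:\ 0\notin\sigma(\cA_\lambda),\ \max(a-\lambda b)>0\}.$$

\begin{Th}\label{main}
Assume (V), (F1), (F2), (G1) and (G2). For almost every $\lambda\in\Lambda$, some bounded subset of $H^1(\R^N)\cap L^\infty(\R^N)$ contains infinitely many geometrically distinct solutions of \eqref{eq}.
\end{Th}

\begin{Ex}\label{ex}
(a) If $0\notin\sigma(-\Delta+V)$, the theorem applies to \eqref{model} with $\Lambda=\R$. More generally, the hypotheses on $f$ and $g\not\equiv0$ in \cite[Section 4]{BBS} imply (G1) and (G2), with no smallness condition. Indeed, they give $0\le gu\le qG$, $G\gtrsim\min\{1,|u|^q\}$ and $fu-2F\geq(1-2/q)fu\geq0$, while $fu\gtrsim|u|^p$ for large $|u|$.

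(b) Let $f$ satisfy (F1) and (F2) with $a>0$, and let it be otherwise arbitrary. Taking $g(x,u)=u$, we see that $-\Delta u+Vu-\mu u=f(x,u)$ has infinitely many geometrically distinct solutions for almost every $\mu\notin\sigma(-\Delta+V)$.

(c) Let $0\notin\sigma(-\Delta+V)$, and let $a$ and $b>0$ be continuous and periodic. The theorem applies to the nonlinearity $(a(x)-\lambda b(x))|u|^{p-2}u$, with $\theta=0$ and $\Lambda=(-\infty,\max a/b)$.
\end{Ex}

\begin{Rem}\label{sharp}
The word ``almost'' cannot be omitted. Take $N=1$, $V\equiv1$, $g(u)=u$ and $2F(u)=u^2-u^2(1-u^2)^2(1-u^2/4)$. The assumptions hold with $p=8$, and $0\in\Lambda$. For $\lambda=0$, a nontrivial solution would satisfy $(u')^2=u^2(1-u^2)^2(1-u^2/4)$. It would therefore reach one of the equilibria $\pm1$ with zero velocity, which is impossible.
\end{Rem}

\subsection{A modified functional on tori}

Fix $\lambda_0\in\Lambda$ and a point $x_0$ with $A:=a(x_0)-\lambda_0b(x_0)>0$. Fix any $\eps\in(0,A/2)$ such that
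$$I:=[\lambda_0-2\eps,\lambda_0+2\eps]\subset\Lambda.$$
Let $\vartheta:\R\to[0,1]$ be smooth, even and nondecreasing on $[0,\infty)$, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. For $R\geq1$ and $\lambda\in I$, put
$$\Theta_R(u):=\int_0^u\vartheta(t/R)|t|^{p-2}t\,dt,\qquad H_\lambda:=F-\lambda G-(A+\lambda-\lambda_0)\Theta_R,$$
and
$$\beta_R:=R^{p-N(p-2)/2}.$$
The exponent is positive, because $p<2^*$. The modification is inactive for $|u|\le R$, and its coefficient $A+\lambda-\lambda_0$ lies in $[0,2A]$.

Let $\Omega_k:=\R^N/k\Z^N$ for $k\in\mathbb N$, let $\Omega_\infty:=\R^N$, and let $X_k:=H^1(\Omega_k)$ with the usual norm. The Sobolev constants do not depend on $k$. On $X_k$ we consider the $C^2$ functionals
$$\cJ_\lambda(u):=\int_{\Omega_k}\tfrac12\big(|\nabla u|^2+Vu^2\big)-H_\lambda(x,u)\,dx,\qquad\cG(u):=\int_{\Omega_k}G(x,u)+\Theta_R(u)\,dx.$$
Then $\cG\geq0$ and $\cJ_{\lambda'}=\cJ_\lambda+(\lambda'-\lambda)\cG$. We can write $\cJ_\lambda'(u)=\cA_\lambda u-n_\lambda(x,u)$, where for every $\eta>0$
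\begin{equation}\label{n}
|\partial_un_\lambda(x,u)|\le\eta+C_\eta|u|^{p-2},\qquad n_\lambda(x,0)=0,
\end{equation}
uniformly in $R$ and $\lambda\in I$. By Floquet theory, the spectrum of $\cA_\lambda$ on $\Omega_k$ is contained in its spectrum on $\R^N$. Therefore
\begin{equation}\label{inv}
\cA_\lambda:X_k\to X_k^*\ \text{ is invertible, uniformly in }k\le\infty\text{ and }\lambda\in I.
\end{equation}
By the usual subcritical bootstrap, critical points in $X_\infty$ are continuous and tend to zero at infinity.

Finally, fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$, and set $\chi_L:=\chi(\cdot/L)$.

\begin{Lem}\label{apriori}
There is $C_0$, independent of $k$, $R$ and $\lambda\in I$, such that for all $u\in X_k$:
\begin{itemize}
\item[(i)] $\|u\|\le C_0\big(|u|_p^{p-1}+\|\cJ_\lambda'(u)\|\big)$;
\item[(ii)] if $\|\cJ_\lambda'(u)\|\le1$, then $|u|_p^p\le C_0\big(1+|\cJ_\lambda(u)|+\cG(u)\big)$.
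\end{itemize}
In particular, there is $\eta_0>0$ such that nontrivial critical points satisfy $\|u\|\geq\eta_0$ and $|u|_p^p\geq\eta_0$.
\end{Lem}

\begin{proof}
Part (i) follows from \eqref{n} and \eqref{inv}, and it implies the last assertion. For (ii), we compute $2\cJ_\lambda(u)-\cJ_\lambda'(u)u$ and use (G1) to get
$$\int(fu-2F)\le2|\cJ_\lambda(u)|+\|u\|+C\cG(u)+2A\int\Theta_R'(u)u.$$
For every $\eta>0$ we have $\Theta_R'(u)u\le\eta|u|^p+C_\eta\Theta_R(u)$. This is clear for $R=1$, and the general case follows by scaling. Now (G2) and (i) give
$$|u|_p^p\le2A\theta\eta|u|_p^p+C_\eta'\big(1+|\cJ_\lambda(u)|+\cG(u)+|u|_p^{p-1}\big),$$
and (ii) follows by taking $\eta$ small.
\end{proof}

The next lemma removes the modification, by a blow-up argument in the style of \cite{GS}.

\begin{Lem}\label{blow}
Let $K>0$. If $R$ is large enough and $\lambda\in I$, then every critical point $u\in X_\infty$ of $\cJ_\lambda$ with $|u|_p^p\le K\beta_R$ satisfies $|u|_\infty\le R$, and hence solves \eqref{eq}.
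\end{Lem}

\begin{proof}
Otherwise there are $R_j\to\infty$, $\lambda_j\to\lambda$ and corresponding critical points $u_j$ with $M_j:=|u_j|_\infty=|u_j(x_j)|>R_j$. By periodicity, we may assume that $x_j\to x_*$. The functions
$$v_j(y):=M_j^{-1}u_j\big(x_j+M_j^{-(p-2)/2}y\big)$$
are bounded by $1$, have bounded Laplacians, and satisfy $|v_j|_p^p\le K\beta_{R_j}/\beta_{M_j}$. A subsequence converges in $C^1_{\rm loc}$ to some $v\in L^p\cap L^\infty$ with $|v(0)|=1$. Since $v\neq0$, we may assume that $R_j/M_j\to\varrho>0$. By (F2),
$$-\Delta v=\bar f(v),\qquad\bar f(t):=\big(A_1-A_2\vartheta(t/\varrho)\big)|t|^{p-2}t,$$
where $A_1=a(x_*)-\lambda b(x_*)$ and $A_2=A+\lambda-\lambda_0\geq0$. The coefficient in parentheses is nonincreasing in $|t|$, so the primitive $\bar F$ satisfies $\bar f(t)t\le p\bar F(t)$.

We test the equation with $\chi_L^2v$. Since
$$\int|\nabla\chi_L|^2v^2\lesssim L^{N(1-2/p)-2}|v|_p^2\to0\qquad\text{as }L\to\infty,$$
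we obtain first $\nabla v\in L^2$ and then $\int|\nabla v|^2=\int\bar f(v)v$. Testing with $\chi_L\,y\cdot\nabla v$ gives the Poho\v zaev identity $(N-2)\int|\nabla v|^2=2N\int\bar F(v)$. Hence
$$\int|\nabla v|^2\le\frac{p(N-2)}{2N}\int|\nabla v|^2.$$
As $p<2^*$, the function $v$ is constant. This contradicts $v\in L^p\setminus\{0\}$.
\end{proof}

Now let $k<\infty$. Since $g_u(\cdot,0)\geq0$, the operator $\cA_\lambda$ is nondecreasing in $\lambda$, and by \eqref{inv} its Morse index on $\Omega_k$ is constant on $I$. Let $Y^-\subset X_k$ be the negative spectral subspace for $\lambda=\max I$, and let $Y^+\subset X_k$ be the positive one for $\lambda=\min I$. Then $X_k=Y^-\oplus Y^+$. We fix $r$ so small that $\cJ_{\min I}$ and $\cJ_{\max I}$ have a local linking. Then so does every continuous functional lying between them. In particular, the values
$$c_k^\pm(\lambda):=c^\pm(\cJ_\lambda|_{X_k})$$
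are defined and nondecreasing on $I$.

\begin{Lem}\label{levels}
There is $C_1>0$ such that, for all large $R$ and all $k<\infty$,
$$c_k^-(\lambda_0+\eps)\geq-C_1\beta_R\qquad\text{or}\qquad c_k^+(\lambda_0-\eps)\le C_1\beta_R.$$
\end{Lem}

\begin{proof}
In this proof the constants do not depend on $R$ or $k$. Let $\ell=R^{-(p-2)/2}$, $B=B(x_0,\ell)$ and $\phi=R\chi_\ell(\cdot-x_0)$. Note that $R^p\ell^N=\beta_R$. We have $0\le|u|^p/p-\Theta_R(u)\lesssim R^p$. By (F2) and the continuity of $a$ and $b$, for large $R$ and $x\in B$,
$$|H_{\lambda_0}(x,u)|\le\frac{\eps}{2p}|u|^p+CR^p.$$
It follows that on $B$
$$H_{\lambda_0-\eps}\geq\frac{\eps}{2p}|u|^p-CR^p,\qquad H_{\lambda_0+\eps}\le-\frac{\eps}{2p}|u|^p+CR^p.$$
Outside $B$ we use only $H_{\lambda_0-\eps}\geq H_{\lambda_0+\eps}$. For $u\in X_k$ and $t\geq0$, we get
\begin{align*}
\cJ_{\lambda_0-\eps}(u+t\phi)-\cJ_{\lambda_0+\eps}(u)&\le t\int_Bu(-\Delta\phi+V\phi)+\frac{t^2}2\int_B\big(|\nabla\phi|^2+V\phi^2\big)\\
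&\quad-\frac{\eps}{2p}\int_B\big(|u+t\phi|^p+|u|^p\big)+C\beta_R.
\end{align*}
Put $\varsigma=\beta_R^{-1/p}\|u\|_{L^p(B)}$. We have $|\Delta\phi|+|V\phi|\lesssim R^{p-1}$, $|\nabla\phi|^2+|V|\phi^2\lesssim R^p$ and $|u+t\phi|^p+|u|^p\gtrsim|u|^p+t^p\phi^p$. Since $p>2$, the right-hand side is at most
$$\beta_R\big(Ct\varsigma+Ct^2+C-c\varsigma^p-ct^p\big)\le\beta_R(C_1-t).$$
Lemma \ref{either} now applies with $e=C_1\phi$ and $\beta=C_1\beta_R$.
\end{proof}

\subsection{Sums of distant solutions}\label{sums}

The arguments of this subsection adapt those of \cite{CZR,Ack,ASZ,P}. Fix $R$, $\lambda\in I$ and $T>0$, and write $\cJ,\cA,n$ for $\cJ_\lambda,\cA_\lambda,n_\lambda$. We suppose that
\begin{equation}\label{finite}
\text{the critical points of $\cJ$ in $X_\infty$ with $|u|_p^p\le3T$ form finitely many orbits.}
\end{equation}
Let $\cF$ contain one representative of each nontrivial critical orbit with $|w|_p^p\le T$. This set is finite, possibly empty. Since orbits are closed and discrete, every $w\in\cF$ is an isolated critical point.

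Put $\nu_0:=\max\{2,T/\eta_0\}$. An \emph{$L$-configuration} in $\Omega_k$, where $4L\le k\le\infty$, is a set $P=\{(w_i,y_i)\}_{i=1}^\nu$ with $0\le\nu\le\nu_0$. Here $w_i\in\cF$, and the $y_i\in\Omega_k$ are lattice points at mutual distances at least $4L$. We set
$$u_P:=\sum_{i=1}^\nu(\chi_Lw_i)(\cdot-y_i),\qquad u_\emptyset:=0.$$
From now on, $o(1)$ denotes a quantity that tends to zero as $L\to\infty$, uniformly in $k$ and $P$.

The summands of $u_P$ have disjoint supports. Moreover, the $X_k^*$-norm of a distribution supported in $\overline B(y_i,L)$ is bounded by a constant times its $X_\infty^*$-norm, as one sees by multiplying test functions by $\chi_{2L}(\cdot-y_i)$. Thus
\begin{equation}\label{add}
\|\cJ'(u_P)\|=o(1),\qquad\cG(u_P)=\sum_i\cG(w_i)+o(1).
\end{equation}

\begin{Lem}\label{profile}
\begin{itemize}
\item[(i)] There is $\rho_0>0$ such that, for large $L$, distinct $L$-configurations in $\Omega_k$ satisfy $\|u_P-u_{P'}\|\geq\rho_0$.
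\item[(ii)] Let $k_j\to\infty$ and $u_j\in X_{k_j}$, with $|u_j|_p^p\le T$ and $\|\cJ'(u_j)\|\to0$. Along a subsequence, there are $L_j\to\infty$ and $L_j$-configurations $P_j$ such that $\|u_j-u_{P_j}\|\to0$.
\end{itemize}
\end{Lem}

\begin{proof}
Weak limits are taken in $H^1_{\rm loc}(\R^N)$, along subsequences.

(i) Suppose that $L_j\to\infty$, $\|u_{P_j}-u_{P_j'}\|\to0$ and $(w,y_j)\in P_j\setminus P_j'$. Then $u_{P_j}(\cdot+y_j)\rightharpoonup w$. On the other hand, $u_{P_j'}(\cdot+y_j)$ tends weakly to $0$ or to some $w'(\cdot-y)$ with $w'\in\cF$, $y\in\Z^N$ and $(w',y)\ne(w,0)$. Neither limit equals $w$.

(ii) By Lemma \ref{apriori}, the norms $\|u_j\|$ are bounded. As long as possible, we successively choose sequences of lattice points $y_j^1,y_j^2,\dots$, with diverging mutual distances, such that $u_j(\cdot+y_j^i)\rightharpoonup w_i\neq0$. Each $w_i$ is a critical point in $X_\infty$, and $\sum_i|w_i|_p^p\le T$. So the process stops after at most $\nu_0$ steps. After shifting the $y_j^i$, we have $w_i\in\cF$. These data form $L_j$-configurations $P_j$ with $L_j\to\infty$.

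By construction, every sequence of lattice translates of $v_j:=u_j-u_{P_j}$ tends weakly to zero. Taking the supremum over unit cells $Q$, we get
$$|v_j|_p^p\lesssim\|v_j\|^2\sup_Q\|v_j\|_{L^p(Q)}^{p-2}\to0.$$
Now \eqref{n} gives $n(x,u_j)-n(x,u_{P_j})\to0$ in the dual norm. Hence $\cA v_j\to0$ by \eqref{add}, and $\|v_j\|\to0$ by \eqref{inv}.
\end{proof}

Let $w\in\cF$. The operator $\cJ''(w)$ is a compact perturbation of $\cA$. Let $d$ be the dimension of its kernel. Choose $\omega_1,\dots,\omega_d\in C_c^\infty(\R^N)$ such that
$$E_wu:=\Big(\int u\omega_1,\dots,\int u\omega_d\Big)$$
maps this kernel isomorphically onto $\R^d$. Then the operator
\begin{equation}\label{border}
(v,\alpha)\mapsto\big(\cJ''(w)v-E_w^*\alpha,\ E_wv\big)
\end{equation}
is an isomorphism from $X_\infty\times\R^d$ to $X_\infty^*\times\R^d$. Indeed, it is Fredholm of index zero. If it annihilates $(v,\alpha)$, then testing with $\ker\cJ''(w)$ gives $\alpha=0$, and then $v=0$.

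The implicit function theorem gives $C^1$ maps $U_w,\alpha_w$, defined near $0\in\R^d$, with $U_w(0)=w$ and
$$\cJ'(U_w(\xi))=E_w^*\alpha_w(\xi),\qquad E_w(U_w(\xi)-w)=\xi.$$
The function $\vp_w:=\cJ\circ U_w$ satisfies $\nabla\vp_w=\alpha_w$. So it is $C^2$, and $0$ is an isolated critical point of it. Differentiating the first equation and testing with the kernel shows that $\nabla^2\vp_w(0)=0$.

Let $L$ be so large that all the functions $\omega_l$ are supported in $B(0,L/2)$. For an $L$-configuration $P$, we put
$$E_Pu:=\big(E_{w_i}u(\cdot+y_i)\big)_i\in\R^{d_P},\qquad\bar\vp_P(\xi):=\sum_i\vp_{w_i}(\xi_i),$$
and
$$\Xi_P(u,\alpha):=\big(\cJ'(u)-E_P^*\alpha,\ E_P(u-u_P)\big).$$
The maps $E_P$ are uniformly bounded, and only finitely many different functions $\bar\vp_P$ occur.

\begin{Lem}\label{reduce}
There are $r_1,r_2,C_2>0$ such that the following holds for large $L$ and every $L$-configuration $P$.
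\begin{itemize}
\item[(i)] On $\overline B(u_P,r_1)\times\R^{d_P}$, the derivative of $\Xi_P$ is invertible and
$$\|u-u'\|+|\alpha-\alpha'|\le C_2\|\Xi_P(u,\alpha)-\Xi_P(u',\alpha')\|.$$
\item[(ii)] For $|\xi|\le r_2$, the equation $\Xi_P=(0,\xi)$ has a unique solution $(U_P(\xi),\alpha_P(\xi))$ in that set, and $\|U_P(\xi)-u_P\|\le C_2|\xi|+o(1)$. The function $\vp_P:=\cJ\circ U_P$ is $C^2$, with $\nabla\vp_P=\alpha_P$.
\item[(iii)] On $\overline B(0,r_2)$ we have $\|\vp_P-\bar\vp_P\|_{C^1}=o(1)$, and $0$ is the only critical point of $\bar\vp_P$.
\end{itemize}
\end{Lem}

\begin{proof}
The operator $\cB_P:=\Xi_P'(u_P,0)$ is Fredholm of index zero. We claim that it is uniformly invertible for large $L$. If not, there are $L_j\to\infty$, configurations $P_j$ with the same $w_i$, and pairs with $\|v_j\|+|\alpha_j|=1$ and $\cB_{P_j}(v_j,\alpha_j)\to0$. For each $i$, the weak limit of $(v_j(\cdot+y_j^i),\alpha_j^i)$ lies in the kernel of \eqref{border} for $w_i$, so it is zero. Hence $\alpha_j\to0$. Since the $w_i$ are bounded and vanish at infinity, \eqref{n} also gives $|\partial_un(x,u_{P_j})v_j|_2\to0$. Thus $\cA v_j\to0$, contradicting \eqref{inv}.

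The functions $u_P$ are uniformly bounded in $L^\infty$. So (F1) gives, for every $\eta>0$,
$$\|\cJ''(u_P+v)-\cJ''(u_P)\|\le\eta+C_\eta\|v\|^{p-2}.$$
We choose $r_1$ so that $\|\cB_P^{-1}\|\,\|\Xi_P'-\cB_P\|\le1/2$ on the set in (i). This proves (i). Since $\Xi_P(u_P,0)=o(1)$, the contraction principle gives (ii) for small $r_2$.

For (iii), we decrease $r_2$ if necessary and put
$$\widehat U(\xi):=\sum_i\big(\chi_LU_{w_i}(\xi_i)\big)(\cdot-y_i),\qquad\widehat\alpha(\xi):=(\alpha_{w_i}(\xi_i))_i=\nabla\bar\vp_P(\xi).$$
Then $\widehat U(\xi)\in B(u_P,r_1)$. By compactness, $\chi_LU_w(\xi)\to U_w(\xi)$ in $X_\infty$ uniformly in $\xi$. As in \eqref{add}, it follows that $\Xi_P(\widehat U,\widehat\alpha)=(o(1),\xi)$ and $\cJ(\widehat U)=\bar\vp_P+o(1)$. By (i), $\|U_P-\widehat U\|+|\alpha_P-\widehat\alpha|=o(1)$, which proves (iii).
\end{proof}

\begin{Lem}\label{vanish}
If \eqref{finite} holds, then $C_*(\bar\vp_P,0)=0$ for every $P\ne\emptyset$.
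\end{Lem}

\begin{proof}
By (C2), it suffices to show that $C_*(\vp_w,0)=0$ for every $w\in\cF$. Suppose that this fails for some $w$. Take $k=\infty$ and $P=\{(w,0),(w,y)\}$ with $|y|\geq4L$. By (C2), $C_*(\bar\vp_P,0)\neq0$. Fix a small $\rho>0$ and then a large $L$. By (C4) and Lemma \ref{reduce}, $\vp_P$ has a critical point $\xi$ with $|\xi|\le\rho$.

Then $v_y:=U_P(\xi)$ is a critical point of $\cJ$, and $\|v_y-u_P\|\le C_2\rho+o(1)$. Hence $|v_y|_p^p\le3T$, and the $L^2$-norms of $v_y$ on $B(0,L)$ and on $B(y,L)$ both exceed $|w|_2/2$. The translates of a single function can have the latter property only for a bounded set of $y$. So the $v_y$ lie in infinitely many orbits, contrary to \eqref{finite}.
\end{proof}

\subsection{Verification of (A1)--(A3) and proof of the main theorem}

\begin{Prop}\label{key}
Fix $R\geq1$, a sign $\pm$, and an open interval $I'\subset I$. Suppose that, along a sequence $k\to\infty$, we have $|c_k^\pm|\le C_1\beta_R$ and $c_k^\pm\to\bar c$ pointwise on $I'$. Let $\bar c$ be differentiable at $\lambda\in I'$, with $\bar c'(\lambda)<K\beta_R$ for some $K\geq1$. Put
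$$T:=C_0(1+C_1+8K)\beta_R.$$
Then $\cJ_\lambda$ has infinitely many critical orbits in $X_\infty$ with $|u|_p^p\le3T$.
\end{Prop}

\begin{proof}
Suppose instead that \eqref{finite} holds. We use the notation of Subsection \ref{sums}, and we choose the parameters in the order $\rho,\psi,\delta,h,L,k$.

\textbf{Step I. The perturbed family.} Fix $\rho>0$ with $4\rho<\min\{\rho_0,r_1,\eta_0\}$. By \eqref{add} and (G1), we can take $\rho$ so small that, for large $L$ and all $P\neq\emptyset$, on $\overline B(u_P,2\rho)$ we have $|E_P(u-u_P)|<r_2$, and $\cG$ is bounded below there by a fixed positive constant.

The set $\cE:=\{\sum_{i=1}^\nu\cG(w_i):0\le\nu\le\nu_0,\ w_i\in\cF\}$ is finite. So there is a smooth function $\psi$ on $\R$ such that
$$0\le\psi'\le1,\qquad\max\{0,t-1\}\le\psi(t)\le t\ \text{ for }t\geq0,$$
and $\psi'=0$ on an open neighborhood $\cE'$ of $\cE$. By Lemma \ref{profile}(ii) and \eqref{add}, there is $\delta\in(0,1)$ such that, for all large $k$,
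\begin{equation}\label{flat}
u\in X_k,\quad|u|_p^p\le T,\quad\|\cJ'(u)\|\le\delta\quad\Longrightarrow\quad\cG(u)\in\cE'.
\end{equation}
Choose $h\in(0,1/3)$ so small that $[\lambda-h,\lambda+2h]\subset I'$, that
$$\bar c(\lambda+2h)-\bar c(\lambda-h)<3K\beta_Rh,$$
and that $h\|\cG'(u)\|\le\delta/2$ whenever $\|u\|\le C_0(T^{(p-1)/p}+1)$. The last condition can be met independently of $k$.

Let $\kappa:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\rho]$ and to $0$ on $[2\rho,\infty)$. On $X_k$, $k<\infty$, we define
$$\Phi(u):=\cJ(u)+\sum_{P\ne\emptyset}\kappa(\|u-u_P\|)\,(\bar\vp_P-\vp_P)\big(E_P(u-u_P)\big),\qquad\Gamma:=\psi\circ\cG.$$
The sum runs over the finitely many nonempty $L$-configurations in $\Omega_k$. By Lemma \ref{profile}(i), its terms have disjoint supports. By Lemma \ref{reduce}(iii),
$$\sup_{X_k}\big(|\Phi-\cJ|+\|\Phi'-\cJ'\|\big)=o(1).$$
For large $L$, we therefore have $\|\Phi'-\cJ'\|\le\delta/2$ and $|\Phi-\cJ|\le h\cG$. Consequently, $\Phi_s=\Phi+s\Gamma$ satisfies
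\begin{equation}\label{sandwich}
\cJ_{\lambda-h}\le\Phi_s\le\cJ_{\lambda+2h}\qquad\text{for }s\in[0,h].
\end{equation}

\textbf{Step II. An essential critical point.} Condition (A1) follows from \eqref{sandwich}. By Lemma \ref{signs}, so does (A3) with $M=3K\beta_R$, for all large $k$ in our sequence.

On a fixed torus, a bound on $\Gamma$ gives a bound on $|u|_p$, because $\Theta_R(u)\geq|u|^p/p-CR^p$. An upper bound on $\Phi_s$ then bounds $\|u\|$. Moreover, $\nabla\Phi_s(u)$ is the sum of a compact map and a term $(1+o(1))u$ with a scalar coefficient. So (A2) holds for large $L$.

Theorem \ref{abstract} gives $s\in(0,h)$ and an essential critical point $u$ of $\Phi_s$ with
$$0<|\Phi_s(u)|\le C_1\beta_R,\qquad\cG(u)\le3K\beta_R+1\le4K\beta_R.$$
Put $\lambda':=\lambda+s\psi'(\cG(u))\in[\lambda,\lambda+h]$. The equation $\Phi_s'(u)=0$ says that $\cJ_{\lambda'}'(u)=\cJ'(u)-\Phi'(u)$, so $\|\cJ_{\lambda'}'(u)\|\le\delta/2$. By \eqref{sandwich}, $|\cJ_{\lambda'}(u)-\Phi_s(u)|\le3h\cG(u)\le\cG(u)$. Lemma \ref{apriori} now yields
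$$|u|_p^p\le T,\qquad\|u\|\le C_0(T^{(p-1)/p}+1).$$
By the choice of $h$, we get $\|\cJ'(u)\|\le\delta$. So \eqref{flat} shows that $\Gamma$ is constant near $u$. Hence $u$ is an essential critical point of $\Phi$. Also $u\ne0$, because $\Phi_s(0)=0$.

\textbf{Step III. The contradiction.} Suppose first that $u$ lies in none of the balls $B(u_P,2\rho)$, $P\neq\emptyset$. Then $\cJ'(u)=0$. An $L'$-configuration with $L'\geq L$ is also an $L$-configuration, and the two associated functions differ by $o(1)$. So, if $L$ is large and then $k$ is large, Lemma \ref{profile}(ii) gives $\|u-u_P\|<\rho$ for some $L$-configuration $P$. Necessarily $P=\emptyset$. But then $0<\|u\|<\eta_0$, contrary to Lemma \ref{apriori}.

Thus $\|u-u_P\|<2\rho$ for some $P\neq\emptyset$. Put $\xi=E_P(u-u_P)$. Since $\Phi'(u)=0$, we have $\Xi_P(u,0)=(o(1),\xi)$, and Lemma \ref{reduce} gives
$$\|u-U_P(\xi)\|+|\nabla\bar\vp_P(\xi)|=o(1).$$
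The origin is the only critical point of $\bar\vp_P$ in $\overline B(0,r_2)$. Hence $\xi=o(1)$ and $\|u-u_P\|=o(1)$. These estimates are uniform in $k$, so we may assume that $L$ was chosen to ensure $\|u-u_P\|<\rho$.

On $B(u_P,\rho)$, the difference $\Phi-\cJ$ depends only on $E_P(\cdot-u_P)$. So the critical points of $\Phi$ along the translates of $Z:=\ker E_P$ in this ball are the points $U_P(\xi)$. They are nondegenerate along $Z$, by Lemma \ref{reduce}(i), and at these points
$$\Phi(U_P(\xi))=\bar\vp_P(\xi),\qquad\Phi'(U_P(\xi))=E_P^*\nabla\bar\vp_P(\xi).$$
It follows that $u=U_P(0)$ and that $u$ is an isolated critical point. We differentiate the second identity and use $\nabla^2\bar\vp_P(0)=0$. This shows that $\ker\Phi''(u)$ is the range of $U_P'(0)$, which is a complement of $Z$. The Morse index $j$ of $u$ is finite, because $k<\infty$. By (C3) and Lemma \ref{vanish},
$$C_*(\Phi,u)\cong C_{*-j}(\bar\vp_P,0)=0.$$
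So $u$ is inessential, which contradicts Step II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal N\subset\Lambda$ be the set of parameters for which the conclusion fails. Fix $\lambda_0$ and $\eps$ as above, and put
$$I^+:=(\lambda_0-2\eps,\lambda_0-\eps),\qquad I^-:=(\lambda_0+\eps,\lambda_0+2\eps).$$
By Lemmas \ref{signs} and \ref{levels}, there are a sign and a sequence $R\to\infty$ with the following property. For each $R$ in the sequence and infinitely many $k$, we have $|c_k^\pm|\le C_1\beta_R$ on $I^\pm$.

By Helly's selection theorem, a subsequence of the $c_k^\pm$ converges pointwise on $I^\pm$ to a nondecreasing function $\bar c_R$. This function does not change sign, so $\int_{I^\pm}\bar c_R'\le C_1\beta_R$. By Fatou's lemma,
$$\liminf_{R\to\infty}\frac{\bar c_R'(\lambda)}{\beta_R}<\infty\qquad\text{for almost every }\lambda\in I^\pm.$$
For such a $\lambda$, there is $K\geq1$ with $\bar c_R'(\lambda)<K\beta_R$ for arbitrarily large $R$. For each of these $R$, Proposition \ref{key} gives infinitely many critical orbits with
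$$|u|_p^p\le3C_0(1+C_1+8K)\beta_R.$$
The constant in front of $\beta_R$ does not depend on $R$. If $R$ is large, Lemma \ref{blow} shows that all these critical points solve \eqref{eq} and are bounded by $R$. By Lemma \ref{apriori}(i), they are bounded in $H^1(\R^N)$. Hence $\mathcal N\cap I^\pm$ is a null set.

We have shown that, for every $\lambda_0\in\Lambda$ and all small $\eps$, the set $\mathcal N\cap(\lambda_0-2\eps,\lambda_0+2\eps)$ has outer measure at most $3\eps$. So $\mathcal N$ contains no point of outer density one. By the Lebesgue density theorem, $\mathcal N$ is a null set.
\end{proof}

\section{Applications: Time-harmonic electromagnetic waves}\label{S5}

In a nonmagnetic medium without charges or currents, the profile of a time-harmonic electric field $\mathbf E(x)\cos(\omega t)$ satisfies
\begin{equation}\label{maxwell}
\nabla\times(\nabla\times\mathbf E)-\omega^2\epsilon(x)\mathbf E=\omega^2\big(|\mathbf E|^{p-2}\mathbf E-\lambda|\mathbf E|^{q-2}\mathbf E\big)
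\end{equation}
when the polarization consists of two competing powers; see \cite[Section 5]{BBS}.

We consider a two-dimensional photonic crystal. That is, the permittivity $\epsilon=\epsilon(x_1,x_2)$ is bounded, measurable and $\Z^2$-periodic, with $\inf\epsilon>0$. We call $\omega>0$ a \emph{gap frequency} if $0\notin\sigma(-\Delta-\omega^2\epsilon)$ in $L^2(\R^2)$. We look for divergence-free fields
\begin{equation}\label{TM}
\mathbf E=(0,0,u(x_1,x_2)),\qquad u\in H^1(\R^2).
\end{equation}
All exponents $2<q<p<\infty$ are allowed, including the cubic--quintic case.

\begin{Th}
Equation \eqref{maxwell} has infinitely many geometrically distinct solutions of the form \eqref{TM} in each of the following cases:
\begin{itemize}
\item[(i)] for every gap frequency and almost every $\lambda>0$;
\item[(ii)] for every $\lambda>0$ with $\inf\epsilon>2\max_{t\geq0}\big(\frac\lambda qt^{q-2}-\frac1pt^{p-2}\big)$ and almost every gap frequency.
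\end{itemize}
\end{Th}

\begin{proof}
For fields of the form \eqref{TM}, equation \eqref{maxwell} is equivalent to
$$-\Delta u-\omega^2\epsilon u=\omega^2\big(|u|^{p-2}u-\lambda|u|^{q-2}u\big)\quad\text{in }\R^2.$$
Part (i) follows from Theorem \ref{main}, as in Example \ref{ex}(a). For (ii), we take $V=0$, $f=0$ and $g(x,u)=\epsilon(x)u+|u|^{p-2}u-\lambda|u|^{q-2}u$, with $-\omega^2$ as the parameter. The hypothesis gives $G\gtrsim u^2+|u|^p$, so (G1) and (G2) hold. Since $a=0$ and $b=1$, the set $\Lambda$ contains $-\omega^2$ for every gap frequency $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ack} N. Ackermann, \emph{A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations}, J. Funct. Anal. 234 (2006), 277--320.

\bibitem{ASZ} G. Arioli, A. Szulkin, W. Zou, \emph{Multibump solutions and critical groups}, Trans. Amer. Math. Soc. 361 (2009), 3159--3187.

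\bibitem{Bar} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BB} F. Bernini, B. Bieganowski, \emph{Generalized linking-type theorem with applications to strongly indefinite problems with sign-changing nonlinearities}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 182.

\bibitem{BBS} F. Bernini, B. Bieganowski, D. Strzelecki, \emph{Multiplicity of critical orbits to nonlinear, strongly indefinite functionals with sign-changing nonlinear part}, arXiv preprint, October 2024.

\bibitem{B} B. Bieganowski, \emph{Existence of solutions for a large defocusing parameter in a strongly indefinite Schr\"odinger equation}, arXiv:2609.23446.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{CW} S. Chen, C. Wang, \emph{An infinite-dimensional linking theorem without upper semi-continuous assumption and its applications}, J. Math. Anal. Appl. 420 (2014), 1552--1567.

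\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{CZR} V. Coti Zelati, P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GZ} L.-J. Gu, H.-S. Zhou, \emph{Infinitely many solutions for a Schr\"odinger equation with sign-changing potential and nonlinear term}, arXiv:1903.03012.

\bibitem{J} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{KS} W. Kryszewski, A. Szulkin, \emph{Generalized linking theorem with an application to a semilinear Schr\"odinger equation}, Adv. Differential Equations 3 (1998), 441--472.

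\bibitem{KS2} W. Kryszewski, A. Szulkin, \emph{Infinite-dimensional homology and multibump solutions}, J. Fixed Point Theory Appl. 5 (2009), 1--35.

\bibitem{LW} S. Li, M. Willem, \emph{Applications of local linking to critical point theory}, J. Math. Anal. Appl. 189 (1995), 6--32.

\bibitem{P} A. Pankov, \emph{Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math. 73 (2005), 259--287.

\bibitem{Se} \'E. S\'er\'e, \emph{Existence of infinitely many homoclinic orbits in Hamiltonian systems}, Math. Z. 209 (1992), 27--42.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{SW} A. Szulkin, T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. 257 (2009), 3802--3822.

\bibitem{U} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. 184 (2011), 1--57.

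\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
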